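\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vu}{\mathbf u}
\newcommand{\vw}{\mathbf w}
\newcommand{\vj}{\mathbf j}
\newcommand{\vq}{\mathbf q}
\newcommand{\vn}{\mathbf n}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bS}{\mathbb S}
\newcommand{\bK}{\mathbb K}
\newcommand{\bI}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\iint_{\Omega_T}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tl}{\widetilde}
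\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Heat-conducting compressible mixtures]{Global weak solutions and weak--strong uniqueness for a compressible Navier--Stokes--Fourier/Cahn--Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider phase separation in a mixture of two viscous, compressible and heat-conducting fluids. The free energy contains the logarithmic entropy of mixing multiplied by the absolute temperature, the pressure and the heat capacity depend on the composition, and the Soret and Dufour effects are allowed. For every adiabatic exponent $\gamma>\frac32$ and for large data with vacuum, we construct global weak solutions in bounded three-dimensional domains. They conserve the total energy and satisfy the local entropy inequality, and the concentration lies in $(-1,1)$ almost everywhere outside the vacuum. We also prove that a weak solution coincides with a classical one as long as the latter exists. Since no negative power of the temperature is controlled, the isothermal estimates of the singular term are not available. They are replaced by a variational inequality, which gives fractional regularity of the concentration and turns out to be equivalent to the equation for the chemical potential.
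\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the compressible Navier--Stokes--Fourier/Cahn--Hilliard system
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{S1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p&=\Div\bS-\Div\bK,\label{S2}\\
\partial_t(\vr c)+\Div(\vr c\vu)+\Div\vj&=0,\label{S3}\\
\vr\mu&=-\Delta c+\Psi_c,\label{S4}\\
\partial_t\Sigma+\Div(\Sigma\vu)+\Div\frac{\vq}{\vt}&=\sigma.\label{S5}
\end{align}
The unknowns are the density $\vr$, the velocity $\vu$, the absolute temperature $\vt$, the difference $c$ of the two mass fractions, and the chemical potential $\mu$. The capillary stress is
\[
\bK=\bK(\nabla c)=\nabla c\otimes\nabla c-\tfrac12|\nabla c|^2\bI .
\]

The free energy per unit volume is $\Psi+\frac12|\nabla c|^2$, with
\begin{equation}\label{Psi}
\Psi(\vr,\vt,c)=\frac{\vr^\gamma}{\gamma-1}-\frac a3\vt^4+\vr\vt\Big(R(c)\ln\vr-Q(c)(\ln\vt-1)\Big)+\vr\Big(\vt F(c)+G(c)\Big).
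\end{equation}
Subscripts on $\Psi$ denote partial derivatives. Here $a>0$ is the radiation constant. The gas constant $R>0$, the specific heat $Q>0$ and the interaction energy $G$ belong to $C^3([-1,1])$, and
\begin{equation}\label{F}
F(c)=R_+\frac{1+c}2\ln\frac{1+c}2+R_-\frac{1-c}2\ln\frac{1-c}2,\qquad R_\pm>0 .
\end{equation}
For $G(c)=-\frac{\theta_0}2c^2$, the last bracket in \eqref{Psi} is the Flory--Huggins potential. It is convex at high temperatures and loses convexity at low ones. The pressure $p=\vr\Psi_\vr-\Psi$, the entropy density $\Sigma=-\Psi_\vt$ and the internal energy density $e=\Psi+\vt\Sigma$ are
\begin{gather*}
p=\vr^\gamma+R(c)\vr\vt+\frac a3\vt^4,\qquad e=\frac{\vr^\gamma}{\gamma-1}+a\vt^4+\vr Q(c)\vt+\vr G(c),\\
\Sigma=\frac{4a}3\vt^3+\vr\big(Q(c)\ln\vt-R(c)\ln\vr-F(c)\big).
\end{gather*}
They obey the Gibbs--Duhem relation
\begin{equation}\label{GD}
\mathrm dp=\vr\,\mathrm d\Psi_\vr+\Sigma\,\mathrm d\vt-\Psi_c\,\mathrm dc .
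\end{equation}

The viscous stress is Newtonian. The diffusion flux $\vj$ and the reduced heat flux $\vq$ have the classical Onsager form for binary mixtures (see \cite[\S59]{LL}):
\begin{equation}\label{flux}
\begin{gathered}
\bS=\eta\big(\nabla\vu+\nabla\vu^\top-\tfrac23\Div\vu\,\bI\big)+\lambda\Div\vu\,\bI,\qquad
\vj=-m(\nabla\mu+\ell\nabla\vt),\qquad \vq=-\kappa\nabla\vt+\ell\vt\vj,\\
\sigma=\frac1\vt\Big(\bS:\nabla\vu-\frac{\vq}{\vt}\cdot\nabla\vt-\vj\cdot\nabla\mu\Big)
=\frac1\vt\Big(\bS:\nabla\vu+\frac\kappa\vt|\nabla\vt|^2+\frac{|\vj|^2}m\Big).
\end{gathered}
\end{equation}
The coefficients $\eta,\lambda,\kappa,m,\ell$ are $C^1$ functions of $(\vt,c)\in(0,\infty)\times[-1,1]$. We require that, for some $C_*\ge1$,
\begin{equation}\label{coef}
\frac1{C_*}\le\frac{\eta}{1+\vt},\ \frac{\kappa}{1+\vt^3}\le C_*,\qquad
\lambda\ge0,\quad m\ge\frac1{C_*},\quad \lambda+m\le C_*(1+\vt),\qquad|\ell|\le C_* .
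\end{equation}
In particular, the usual Cahn--Hilliard law $\vj=-\nabla\mu$ is admitted.

The equations are posed in $\Omega_T=(0,T)\times\Omega$, where $\Omega\subset\R^3$ is a bounded domain, together with
\begin{gather}
\vu=\mathbf 0,\qquad\nabla c\cdot\vn=\vj\cdot\vn=\vq\cdot\vn=0\qquad\text{on }(0,T)\times\partial\Omega,\label{BC}\\
(\vr,\vr\vu,\vt,c)(0)=(\vr_0,\mathbf m_0,\vt_0,c_0)\qquad\text{in }\Omega.\label{IC}
\end{gather}
The container is thus isolated. Along smooth solutions the total entropy does not decrease, while $\io\vr$, $\io\vr c$ and the total energy
\[
E=\io\Big(\frac12\vr|\vu|^2+e(\vr,\vt,c)+\frac12|\nabla c|^2\Big)
\]
stay constant.

\subsection{Background, related results and aim of the paper}

Diffuse interface models for compressible binary fluids go back to Lowengrub and Truskinovsky \cite{LT} and to Anderson, McFadden and Wheeler \cite{AMW}. Thermodynamic derivations that include heat conduction can also be found in \cite{HMR,FK}. These models differ in the law for $\vj$ and in whether the gradient energy is weighted by the density. We use the unweighted one, as in \cite{AMW,AF}.

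The large-data theory in several space dimensions has so far been isothermal. Abels and Feireisl \cite{AF} obtained global weak solutions for $\gamma>\frac32$ and regular potentials. Basari\'c and Giorgini \cite{BG} extended this result to the Flory--Huggins potential and proved that $|c|<1$ almost everywhere outside the vacuum. Stationary solutions with a singular potential were found in \cite{LLSW}, and local strong solutions in \cite{KZ,LYZ}. With heat conduction, Kotschote \cite{Kot} studied the well-posedness of the non-isothermal version of the model in \cite{LT}.

Global solutions with variable temperature are known in three neighbouring situations. For a single compressible fluid, Feireisl and Novotn\'y proved existence \cite{FN} and weak--strong uniqueness \cite{FN12} in a formulation based on the entropy inequality and the balance of total energy. For incompressible mixtures we refer to Eleuteri, Rocca and Schimperna \cite{ERS} and to Lasarzik \cite{Las}, and for mixtures at rest to Brunk and Fritz \cite{BF}. Finally, Feireisl, Petcu and She \cite{FPS} established global existence for a compressible Navier--Stokes--Fourier/Allen--Cahn system. This is the closest non-isothermal result to ours. There the order parameter solves a second-order equation with a regular potential, which contains neither $\vr$ nor $\vt$. It therefore obeys a maximum principle and an $L^2(0,T;W^{2,2}(\Omega))$ estimate, and it does not enter the entropy.

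As far as we know, the existence of global weak solutions for a heat-conducting compressible Cahn--Hilliard fluid in three dimensions has remained open, even for regular potentials. Our aim is to prove it for \eqref{S1}--\eqref{S5} in the range $\gamma>\frac32$ of \cite{AF,BG}, and to prove weak--strong uniqueness in the same class.

The main obstruction is the factor $\vt$ in front of $F$. At constant temperature, one tests \eqref{S4} by $F'(c)$ and bounds $\sqrt\vr F'(c)$ in $L^2(\Omega_T)$, which controls the second derivatives of $c$ (see \cite{BG}). Here the same computation requires a bound on $\vr|\mu-G'(c)|^2/\vt$, whereas the entropy production controls only $\ln\vt$ at low temperatures. We therefore never pass to the limit in $F'(c)$. We write \eqref{S4} as the variational inequality
\begin{equation}\label{VI0}
\io\nabla c\cdot\nabla(c-z)+\io\vr\vt\big(F(c)-F(z)\big)\le\io g\,(c-z)\qquad\text{for all }z\in W^{1,2}(\Omega),\ |z|\le1,
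\end{equation}
where $g$ collects the remaining terms. Only the bounded function $F$ appears in \eqref{VI0}, and different choices of $z$ serve different purposes.
\begin{itemize}
\item The pure phases $z=\pm1$ bound the mean value of $\mu$. This is a variant of the density-weighted estimate in \cite{BG}; for constant density see \cite{KNP,MZ}.
\item The limit concentration gives the strong convergence of $\nabla c$, as in \cite{AF}.
\item The heat flow of $c$ gives a bound in $W^{26/25,2}(\Omega)$, which is enough for the pressure estimate. Related comparison arguments are used in \cite{Sav,MMS}.
\item Truncations of $c$ show that the constraint $|c|\le1$ produces no reaction term, not even on the vacuum set. Thus \eqref{S4} is recovered at the end.
\end{itemize}
The compactness of the temperature and of the density follows the methods of \cite{Lio,FNP,FN}.

\subsection{The main results}

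Our first theorem gives the existence of weak solutions.

\begin{theorem}\label{T1}
Let $T>0$, let $\Omega\subset\R^3$ be a bounded domain of class $C^3$, and assume \eqref{Psi}--\eqref{coef} with $\gamma>\frac32$. Let the initial data satisfy
\begin{gather*}
0\le\vr_0\in L^\gamma(\Omega),\qquad\mathbf m_0=\mathbf 0\ \text{ on }\{\vr_0=0\},\qquad|\mathbf m_0|^2/\vr_0\in L^1(\Omega),\\
0<\vt_0\in L^4(\Omega),\qquad\vr_0\ln\vt_0\in L^1(\Omega),\qquad c_0\in W^{1,2}(\Omega),\qquad|c_0|\le1,
\end{gather*}
and suppose that both fluids are present, that is,
\begin{equation}\label{both}
\Big|\io\vr_0c_0\Big|<M:=\io\vr_0 .
\end{equation}
Then problem \eqref{S1}--\eqref{S5}, \eqref{BC}--\eqref{IC} has a weak solution $(\vr,\vu,\vt,c,\mu)$, by which we mean the following. The test functions are arbitrary $\varphi\in C^1_c([0,T)\times\overline\Omega)$ and $\bphi\in C^1_c([0,T)\times\Omega;\R^3)$.
\begin{itemize}
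\item[(i)] \textbf{Regularity}: almost everywhere in $\Omega_T$ we have $\vr\ge0$, $\vt>0$ and $|c|\le1$, and
\[
-1<c<1\quad\text{a.e. in }\{\vr>0\}.
\]
Moreover, with the convention $\vr\vt F'(c)=0$ on $\{\vr=0\}$,
\begin{gather*}
\vr\in C([0,T];L^1(\Omega)),\qquad\vr^\gamma,\ \vr|\vu|^2,\ \vt^4,\ \vr\ln\vt,\ |\nabla c|^2\in L^\infty(0,T;L^1(\Omega)),\\
\vu\in L^2(0,T;W^{1,2}_0(\Omega;\R^3)),\qquad\vt,\ \vt^{3/2},\ \ln\vt\in L^2(0,T;W^{1,2}(\Omega)),\qquad\sigma\in L^1(\Omega_T),\\
c\in L^4(0,T;W^{\frac{26}{25},2}(\Omega)),\qquad\mu\in L^2(0,T;W^{1,\frac85}(\Omega)),\qquad\vr\vt F'(c)\in L^2(0,T;L^1(\Omega)).
\end{gather*}
\item[(ii)] \textbf{Renormalized continuity equation}: for $b(\vr)=\vr$ and for every $b\in C^1([0,\infty))$ with compactly supported derivative,
\[
\iq\Big(b(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)-\big(\vr b'(\vr)-b(\vr)\big)\Div\vu\,\varphi\Big)+\io b(\vr_0)\varphi(0)=0 .
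\]
\item[(iii)] \textbf{Momentum equation}:
\[
\iq\Big(\vr\vu\cdot\partial_t\bphi+(\vr\vu\otimes\vu+p\bI+\bK-\bS):\nabla\bphi\Big)+\io\mathbf m_0\cdot\bphi(0)=0 .
\]
\item[(iv)] \textbf{Concentration equation}:
\[
\iq\Big(\vr c(\partial_t\varphi+\vu\cdot\nabla\varphi)+\vj\cdot\nabla\varphi\Big)+\io\vr_0c_0\varphi(0)=0 .
\]
\item[(v)] \textbf{Chemical potential}: for a.e. $t$ and all $\phi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$,
\[
\io\vr\mu\phi=\io\big(\nabla c\cdot\nabla\phi+\Psi_c(\vr,\vt,c)\phi\big).
\]
\item[(vi)] \textbf{Entropy inequality}: if $\varphi\ge0$, then
\[
\iq\Big(\Sigma(\partial_t\varphi+\vu\cdot\nabla\varphi)+\frac{\vq}{\vt}\cdot\nabla\varphi+\sigma\varphi\Big)+\io\Sigma(\vr_0,\vt_0,c_0)\varphi(0)\le0 .
\]
\item[(vii)] \textbf{Conservation of energy}: for a.e. $t\in(0,T)$,
\[
E(t)=\io\Big(\frac{|\mathbf m_0|^2}{2\vr_0}+e(\vr_0,\vt_0,c_0)+\frac12|\nabla c_0|^2\Big).
\]
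\end{itemize}
\end{theorem}

Although (vi) is an inequality, this notion of solution is strong enough to determine the evolution whenever a classical solution exists.

\begin{theorem}\label{T2}
Let $\Omega$, $\gamma$ and the constitutive functions be as in Theorem \ref{T1}. Let $(\tl\vr,\tl\vu,\tl\vt,\tl c,\tl\mu)$ be a solution of \eqref{S1}--\eqref{S5}, \eqref{BC} of class $C^2(\overline{\Omega_T})$, with $\tl\vr>0$, $\tl\vt>0$ and $|\tl c|<1$ in $\overline{\Omega_T}$. Then every weak solution in the sense of \textup{(i)--(vii)} with the same initial data coincides with it a.e. in $\Omega_T$.
\end{theorem}

\begin{remark}
We comment on the scope of these results.
\begin{enumerate}
\item Theorem \ref{T2} assumes no pointwise bounds on the weak solution beyond (i), and no convexity in $c$. It is a conditional statement: we do not construct classical solutions.
\item The radiation term and the growth of $\eta$ and $\kappa$ are those of the single-fluid theory \cite{FN}. Condition \eqref{both} is the one used in \cite{BG}.
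\item We do not treat degenerate mobilities or the density-weighted gradient energy of \cite{LT}. Nor do we treat the law $\vj=-m\nabla(\mu/\vt)$ of \cite{AP}, which corresponds to an unbounded coefficient $\ell=-\mu/\vt$.
\end{enumerate}
\end{remark}

\section{Functional setting}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\langle f\rangle$ for the mean value of $f$ over $\Omega$. The space $L^r(0,T;L^q(\Omega))$ is abbreviated to $L^rL^q$, and similarly for Sobolev spaces. A bar denotes a weak limit in $L^1(\Omega_T)$. We set
\[
\mathcal K=\{z\in W^{1,2}(\Omega):|z|\le1\text{ a.e.}\}.
\]

Let $\phi_1,\phi_2,\dots$ be the $L^2$-orthonormal eigenfunctions of the Neumann Laplacian $-\Delta_N$, with eigenvalues $0=\omega_1<\omega_2\le\dots$. Put $V_n=\operatorname{span}\{\phi_1,\dots,\phi_n\}\subset C^2(\overline\Omega)$ and $V=\bigcup_nV_n$. By applying $e^{s\Delta_N}$ and truncating the eigenfunction series, one sees that $V$ is dense in $W^{1,q}(\Omega)$ for $1<q<\infty$, and that
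\[
\mathcal K_V=\{z\in V:\max|z|<1\}
\]
is dense in $\mathcal K$. We also fix increasing finite-dimensional spaces $\mathbf V_n\subset C_c^\infty(\Omega;\R^3)$ whose union is dense in $C_c^\infty(\Omega;\R^3)$ for the $C^1$ norm.

Let $\vr\ge0$ with $\io\vr=M>0$. Since $M|\langle f\rangle|\le|\io\vr f|+\|\vr\|_{3/2}\|f-\langle f\rangle\|_3$, we have
\begin{equation}\label{Poi}
\|f\|_{W^{1,q}(\Omega)}\le C\Big(\|\nabla f\|_q+\Big|\io\vr f\Big|\Big),\qquad q\in\{\tfrac85,2\},
\end{equation}
where $C$ depends only on $\Omega$ and on upper bounds for $1/M$ and $\|\vr\|_{3/2}$. We shall also use Korn's inequality $\|\nabla\vu\|_2\le\|\nabla\vu+\nabla\vu^\top-\frac23\Div\vu\,\bI\|_2$ in $W^{1,2}_0(\Omega;\R^3)$.

A sequence $f_k\wto f$ in $L^1(\Omega_T)$ will be called \emph{compact in time} if $\io f_k\phi\to\io f\phi$ in $L^1(0,T)$ for every $\phi\in L^\infty(\Omega)$. The next lemma is a version of \cite[Lemma 5.1]{Lio}.

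\begin{lemma}\label{Lprod}
Let $f_k\wto f$ in $L^1(\Omega_T)$.
\begin{itemize}
\item[(i)] Suppose that $\iq f_k\phi\,\psi'\le C(\phi)\max\psi$ for all $0\le\psi\in C_c^\infty(0,T)$ and for all $\phi$ in a family whose span approximates every element of $C_c(\Omega)$ uniformly. Then $f_k$ is compact in time.
\item[(ii)] Suppose that $f_k$ is compact in time, $v_k\wto v$ in $L^1(\Omega_T)$, $\nabla v_k$ is bounded in $L^1(\Omega_T)$, and $f_kv_k$ is equi-integrable. Then $f_kv_k\wto fv$ in $L^1(\Omega_T)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $|\psi|\le1$, and let $0\le\chi\le1$ be a cut-off function equal to $1$ on the support of $\psi$. Applying the hypothesis to $\chi\pm\psi$, we find that $\io f_k\phi$ is bounded in $BV_{\rm loc}(0,T)$. Equi-integrability gives convergence in $L^1(0,T)$ and extends it to all bounded $\phi$.

(ii) Assume first that $v_k$ is uniformly bounded. Let $\Pi_s$ be the averaging on those cubes of a grid of size $s$ that lie in $\Omega$, extended by zero. Then $\Pi_sv_k-v_k\to0$ in $L^1(\Omega_T)$ as $s\to0$, uniformly in $k$. By equi-integrability, the same holds for $f_k(\Pi_sv_k-v_k)$. For fixed $s$, compactness in time gives $f_k\Pi_sv_k\wto f\Pi_sv$, and the claim follows.

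In general, let $v_k^N$ be the truncation of $v_k$ at the levels $\pm N$, and let $v^N$ be its weak limit along a subsequence. As $N\to\infty$, both $v_k^N-v_k$ and $f_k(v_k^N-v_k)$ tend to zero in $L^1(\Omega_T)$, uniformly in $k$. Hence $v^N\to v$ and $fv^N\to\overline{fv}$ in $L^1(\Omega_T)$.
\end{proof}

We collect the tools from the theory of compressible fluids that we need. Fix a smooth concave function $T_1$ with $T_1(s)=s$ for $s\le1$ and $T_1(s)=2$ for $s\ge3$. Set
\[
T_N(s)=NT_1(s/N),\qquad T_\infty(s)=s,\qquad L_N(\vr)=\vr\int_1^\vr\frac{T_N(s)}{s^2}\,\mathrm ds .
\]
Then $\vr L_N'-L_N=T_N$, and $L_N(\vr)=\vr\ln\vr$ for $\vr\le N$. On $\R^3$, let $\mathcal R[f]=\nabla^2\Delta^{-1}f$ for scalars and $\mathcal R[\mathbf v]=\nabla\Delta^{-1}\Div\mathbf v$ for vectors.

\begin{lemma}\label{Ltools}
The following statements hold.
\begin{itemize}
\item[(i)] \textup{(Bogovskii operator, \cite[Theorem 10.11]{FN}.)} There is a linear operator $\mathcal B$, bounded from the mean-free functions of $L^q(\Omega)$ to $W^{1,q}_0(\Omega;\R^3)$ for all $1<q<\infty$, such that $\Div\mathcal B[f]=f$. Moreover, $\|\mathcal B[\Div\mathbf v]\|_q\le C\|\mathbf v\|_q$, where $\Div\mathbf v$ is the functional $\phi\mapsto-\io\mathbf v\cdot\nabla\phi$ on $W^{1,q'}(\Omega)$.
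\item[(ii)] \textup{(Div--curl lemma, \cite[Lemma 3.4]{FNP}.)} If $f_k\wto f$ in $L^{q_1}(\R^3)$ and $\mathbf v_k\wto\mathbf v$ in $L^{q_2}(\R^3)$, with $q_1,q_2<\infty$ and $\frac1{q_1}+\frac1{q_2}=\frac1r<1$, then $\mathcal R[f_k]\mathbf v_k-f_k\mathcal R[\mathbf v_k]\wto\mathcal R[f]\mathbf v-f\mathcal R[\mathbf v]$ in $L^r(\R^3)$.
\item[(iii)] \textup{(\cite{DL}, \cite[Chapter 4]{Fei}.)} A weak solution $\vr\in L^\infty L^\gamma$, $\vu\in L^2W_0^{1,2}$ of \eqref{S1} is renormalized if $\vr\in L^2(\Omega_T)$. Every renormalized solution in this class satisfies $\vr\in C([0,T];L^1(\Omega))$.
\item[(iv)] \textup{(\cite[Lemma 3.8]{FN}.)} Let $(\vr_k,\vu_k)$ be renormalized solutions of \eqref{S1} in a bounded open subset of $\R^4$, with $\vr_k\wto\vr$ in $L^1$ and $(\vu_k,\nabla\vu_k)\wto(\vu,\nabla\vu)$ in $L^2$. If $\sup_{N<\infty}\limsup_k\|T_N(\vr_k)-T_N(\vr)\|_{L^r}<\infty$ for some $r>2$, then $(\vr,\vu)$ is a renormalized solution.
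\end{itemize}
\end{lemma}

When applying (iii) and (iv), we extend $(\vr,\vu)$ by $(\vr(0),\mathbf 0)$ for $t<0$ and by zero outside $\Omega$. In this way the initial and boundary conditions are included in the conclusions. By approximation, the renormalized equation also holds for $b=L_N$ with $N<\infty$. If $\vr\in L^\infty L^2$, it holds for $b=L_\infty$ and for $b=(1+\vr)^\nu$, $0<\nu\le1$, as well.

\section{Approximation scheme}

As in \cite{FNP}, we use a Galerkin dimension $n$, an artificial viscosity $\ve$ and an artificial pressure $\delta$. All unknowns except the density are discretized. Two barriers keep $c$ in $(-1,1)$ and $\vt$ positive; a similar thermal barrier is used for finite elements in \cite{BF}. In this section, $C$ and $\alpha$ are positive constants independent of $n$, $\ve$ and $\delta$.

\subsection{Regularization of the free energy and of the data}

For $0\le\ve\le\frac12$, define
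\[
F_\ve(c)=F((1-\ve)c),\qquad\ln_\ve\vt=\ln\frac{\vt+\ve}{1+\ve\vt},\qquad\Lambda_\ve(\vt)=\int_0^\vt\ln_\ve s\,\mathrm ds,\qquad\Theta_\ve(\vt)=\int_0^\vt s\ln_\ve's\,\mathrm ds .
\]
The functions $F_\ve$ are convex, bounded in $C^{0,1/2}([-1,1])$, and converge uniformly to $F_0=F$. Since $0<\ln_\ve's\le1/s$ and $\ln_\ve1=0$, we have
\begin{equation}\label{logs}
|\ln_\ve\vt|\le|\ln\vt|,\qquad|\Lambda_\ve|\le\vt(1+|\ln\vt|),\qquad0\le\Theta_\ve\le\vt,\qquad\Theta_\ve-\ln_\ve\vt\ge(\ln_\ve\vt)_- .
\end{equation}
For $\ve>0$ we have in addition
\begin{equation}\label{logeps}
|F_\ve'(c)|+|\ln_\ve\vt|+|\Lambda_\ve(\vt)|/\vt\le C|\ln\ve| .
\end{equation}
Let $\Gamma=\gamma+40$. Suppressing $\delta$ in the notation, we put
\[
\Psi^\ve=\frac{\vr^\gamma}{\gamma-1}+\frac{\delta\vr^\Gamma}{\Gamma-1}-\frac a3\vt^4+\vr\vt\big(R(c)\ln\vr+F_\ve(c)\big)-\vr Q(c)\Lambda_\ve(\vt)+\vr G(c).
\]
The associated pressure, entropy and internal energy satisfy \eqref{GD}. They are $p_\delta=p+\delta\vr^\Gamma$ and
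\[
\Sigma^\ve=\frac{4a}3\vt^3+\vr\big(Q\ln_\ve\vt-R\ln\vr-F_\ve\big),\qquad
e^\ve=\frac{\vr^\gamma}{\gamma-1}+\frac{\delta\vr^\Gamma}{\Gamma-1}+a\vt^4+\vr Q\Theta_\ve+\vr G .
\]
We denote by $E^\ve$ the total energy with $e^\ve$ in place of $e$. Finally, we introduce
\begin{equation}\label{gh}
\begin{aligned}
g^\ve&=\vr\mu-\vr G'(c)-R'(c)\vt\vr\ln\vr+Q'(c)\vr\Lambda_\ve(\vt),\\
h&=\vr(1+|\mu|)+\vr\vt(1+|\ln\vr|+|\ln\vt|).
\end{aligned}
\end{equation}
Then $\vr\mu-\Psi^\ve_c=g^\ve-\vr\vt F_\ve'(c)$ and $|g^\ve|\le Ch$.

Next we choose data $\vu_{0,\delta}\in\bigcup_n\mathbf V_n$, $c_{0,\delta}\in\mathcal K_V$ and strictly positive $\vr_{0,\delta},\vt_{0,\delta}\in V$. We require that $\io\vr_{0,\delta}=M$ and that, as $\delta\to0$,
\begin{gather*}
\vr_{0,\delta}\to\vr_0\text{ in }L^\gamma,\qquad\delta\vr_{0,\delta}^\Gamma\to0\text{ in }L^1,\qquad\sqrt{\vr_{0,\delta}}\,\vu_{0,\delta}\to\mathbf m_0/\sqrt{\vr_0}\text{ in }L^2,\\
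c_{0,\delta}\to c_0\text{ in }W^{1,2},\qquad\vt_{0,\delta}\to\vt_0\text{ in }L^4,\qquad\vr_{0,\delta}\ln\vt_{0,\delta}\to\vr_0\ln\vt_0\text{ in }L^1 .
\end{gather*}
To obtain them, approximate $\mathbf m_0/\vr_0$ in $L^2(\vr_0\,\mathrm dx)$, and truncate and smooth $\vt_0$. Then take the density close enough to $\vr_0$, and finally take $\delta$ small enough. By \eqref{both}, we may assume that $|\io\vr_{0,\delta}c_{0,\delta}|\le M-2M_*$ for a fixed $M_*>0$.

\subsection{Existence of Galerkin solutions}

Let $\ve,\delta>0$ and $W(c)=(1-c^2)^{-3}$. We look for $\vu(t)\in\mathbf V_n$ and $\vt(t),c(t),\mu(t)\in V_n$, with $\vt>0$ and $|c|<1$ in $\overline\Omega$, and for a density $\vr$. They must start from the regularized data and satisfy, for all $\vw\in\mathbf V_n$ and $z\in V_n$,
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=\ve\Delta\vr,\qquad\nabla\vr\cdot\vn|_{\partial\Omega}=0,\label{G1}\\
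\io\Big(\vr\partial_t\vu+\big((\vr\vu-\ve\nabla\vr)\cdot\nabla\big)\vu\Big)\cdot\vw+\io(\bS-p_\delta\bI):\nabla\vw=\io(\vr\mu-\Psi_c^\ve)\nabla c\cdot\vw,\label{G2}\\
\io\vr(\partial_tc+\vu\cdot\nabla c)z=\io\vj\cdot\nabla z,\label{G3}\\
\io\vr\mu z=\io\nabla c\cdot\nabla z+\io\Big(\Psi_c^\ve+\frac1nW'(c)\Big)z,\label{G4}\\
\frac{\mathrm d}{\mathrm dt}\io\Big(\Sigma^\ve-\frac1{n\vt^3}\Big)z=\io\Big(\Sigma^\ve\vu+\frac{\vq}{\vt}\Big)\cdot\nabla z+\io(\sigma^*+f_1)z .\label{G5}
\end{gather}
Here
\[
\sigma^*=\sigma+\frac\ve\vt\Psi^\ve_{\vr\vr}|\nabla\vr|^2+\frac1{n\vt^4},\qquad f_1=\frac\ve\vt\big(\Psi^\ve_{\vr c}-G'(c)\big)\nabla c\cdot\nabla\vr .
\]
Note that $\Psi^\ve_{\vr\vr}\ge\delta\Gamma\vr^{\Gamma-2}$.

\begin{theorem}\label{TG}
For every $\delta$ there are $\ve_0(\delta)>0$ and $n_0(\delta)$ such that, for $0<\ve\le\ve_0(\delta)$ and $n\ge n_0(\delta)$, problem \eqref{G1}--\eqref{G5} has a solution on $[0,T]$ with $\vr>0$. It satisfies
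\begin{gather}
\operatorname*{ess\,sup}_{(0,T)}\io\Big(\vr|\vu|^2+\vr^\gamma+\delta\vr^\Gamma+\vt^4+\vr|\ln_\ve\vt|+|\nabla c|^2\Big)\le C,\label{B1}\\
\|(\vu,\vt,\vt^{3/2},\ln\vt)\|_{L^2W^{1,2}}+\|\mu\|_{L^2W^{1,8/5}}+\|\sigma\|_{L^1(\Omega_T)}\le C,\qquad\|\ve\nabla\vr\|_{L^2(\Omega_T)}\le C\ve^{1/3}.\label{B2}
\end{gather}
Moreover, with $E_n=E^\ve+\frac1n\io(W(c)-\frac32\vt^{-2})$,
\begin{equation}\label{B3}
\iq\sigma^*\le C,\qquad\iq|f_1|\le C\ve^{1/3},\qquad|E_n(t)-E_n(0)|\le C(\ve^{1/3}+n^{-1/4}).
\end{equation}
\end{theorem}

\begin{proof}
(i) \emph{Local existence.} Fix $q>5$. For $\vu\in C([0,\tau];\mathbf V_n)$, linear parabolic theory gives a unique solution of \eqref{G1} in $W^{1,q}L^q\cap L^qW^{2,q}\subset C([0,\tau];C^1(\overline\Omega))$. It depends on $\vu$ in a locally Lipschitz way. By the maximum principle, $|\ln\vr(t)|\le\|\ln\vr_{0,\delta}\|_\infty+\int_0^t\|\Div\vu\|_\infty$.

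Now \eqref{G4} determines $\mu$, and then \eqref{G3} and \eqref{G2} determine $\partial_tc$ and $\partial_t\vu$. Finally, \eqref{G5} determines $\partial_t\vt$, because $\partial_\vt\Sigma^\ve>0$ and
\[
\io z\,\partial_\vr\Sigma^\ve\,\partial_t\vr=\io(\vr\vu-\ve\nabla\vr)\cdot\nabla(z\,\partial_\vr\Sigma^\ve).
\]
Thus $\partial_t(\vu,c,\vt)$ is a locally Lipschitz function of $(\vu,c,\vt)$ and of $\vr(t)\in C^1(\overline\Omega)$. The contraction principle yields a maximal solution.

(ii) \emph{Energy balance.} We test \eqref{G1} by $\Psi^\ve_\vr$, \eqref{G2} by $\vu$, \eqref{G3} by $\mu$, \eqref{G4} by $\partial_tc$, and \eqref{G5} by $\vt$. Using \eqref{flux}, we obtain
\begin{align*}
\io\Psi^\ve_\vr\partial_t\vr&=\io(\vr\vu-\ve\nabla\vr)\cdot\nabla\Psi^\ve_\vr,\\
\frac{\mathrm d}{\mathrm dt}\io\frac12\vr|\vu|^2&=\io\Big(p_\delta\Div\vu-\bS:\nabla\vu+(\vr\mu-\Psi^\ve_c)\vu\cdot\nabla c\Big),\\
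\io\Psi_c^\ve\partial_tc+\frac{\mathrm d}{\mathrm dt}\io\Big(\frac12|\nabla c|^2+\frac Wn\Big)&=\io(\vj\cdot\nabla\mu-\vr\mu\,\vu\cdot\nabla c),\\
\io\vt\partial_t\Sigma^\ve-\frac{\mathrm d}{\mathrm dt}\io\frac3{2n\vt^2}&=\io\Big(\Sigma^\ve\vu\cdot\nabla\vt+\bS:\nabla\vu-\vj\cdot\nabla\mu+\ve\Psi^\ve_{\vr\vr}|\nabla\vr|^2+\frac1{n\vt^3}+\vt f_1\Big).
\end{align*}
We add these identities and recall that $\partial_te^\ve=\Psi^\ve_\vr\partial_t\vr+\Psi_c^\ve\partial_tc+\vt\partial_t\Sigma^\ve$. By \eqref{GD}, the remaining terms containing $\vu$ sum to $\Div(p_\delta\vu)$. Hence
\begin{equation}\label{En}
\frac{\mathrm d}{\mathrm dt}E_n=\io\Big(\frac1{n\vt^3}-f_2\Big),\qquad f_2=\ve\big(\Psi^\ve_{\vr\vt}\nabla\vt+G'(c)\nabla c\big)\cdot\nabla\vr .
\end{equation}

(iii) \emph{Energy and entropy estimates.} Let $\mathcal H(t)$ be the integral in \eqref{B1} plus $\frac1n\io(W(c)+\vt^{-3})$, and put
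\[
\mathcal A(t)=1+\sup_{[0,t]}\mathcal H+\int_0^t\!\!\io\sigma^* .
\]
By \eqref{logs}, $E_n-\io(\Sigma^\ve-\frac1n\vt^{-3})\ge\alpha\mathcal H-C$. The initial value of the left-hand side is at most $C$ if $n\ge n_0(\delta)$. We subtract \eqref{G5} with $z=1$ from \eqref{En} and use $\vt^{-3}\le\frac12\vt^{-4}+C$. This gives
\begin{equation}\label{A}
\mathcal A(t)\le C+C\int_0^t\!\!\io(|f_1|+|f_2|).
\end{equation}
Also, by \eqref{coef} and Korn's inequality,
\begin{equation}\label{sig}
\io\Big(|\nabla\vu|^2+|\nabla\vt|^2+|\nabla\vt^{3/2}|^2+|\nabla\ln\vt|^2+\frac{|\nabla\mu+\ell\nabla\vt|^2}{\vt}\Big)\le C\io\sigma .
\end{equation}
Multiplying \eqref{G1} by $\frac12\vr^2+\ln\vr+1$ yields
\[
\frac{\mathrm d}{\mathrm dt}\io\Big(\frac{\vr^3}6+\vr\ln\vr\Big)+\ve\io\Big(\vr+\frac1\vr\Big)|\nabla\vr|^2=-\io\Big(\frac{\vr^3}3+\vr\Big)\Div\vu .
\]
Since $\Gamma\ge6$, it follows that $\ve\int_0^t\io(\vr+\vr^{-1})|\nabla\vr|^2\le C_\delta\mathcal A(t)$. By \eqref{logeps},
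\[
|f_1|+|f_2|\le C\ve|\ln\ve|(1+|\ln\vr|)|\nabla\vr|\big(|\nabla c|+|\nabla\vt|\big).
\]
Therefore the integral in \eqref{A} is at most $C_\delta\sqrt\ve\,|\ln\ve|\,\mathcal A(t)$. For small $\ve_0(\delta)$, this is at most $\ve^{1/3}\mathcal A(t)$ and can be absorbed. We conclude that $\mathcal A\le C$. By H\"older's inequality, the integral of $\frac1n\vt^{-3}$ over space and time is at most $Cn^{-1/4}$. This proves \eqref{B1}--\eqref{B3} on the interval of existence, except for the bounds on $\ln\vt$ and $\mu$.

(iv) \emph{Global existence.} For fixed parameters, all norms on $\mathbf V_n$ and on $V_n$ are equivalent. Thus $\vr$ stays bounded and bounded away from zero. Consequently $\vu$, $c$, $\vt$ and $\vr$ stay bounded in $C^1(\overline\Omega)$. The integral $\io(s+|x-x_0|)^{-3}\,\mathrm dx$ diverges as $s\to0$, uniformly in $x_0\in\overline\Omega$. Hence the bound on $\io(W(c)+\vt^{-3})$ keeps $c$ away from $\pm1$ and $\vt$ away from $0$. The solution therefore extends to $[0,T]$.

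(v) \emph{Estimate of $\ln\vt$.} Let $0<\vt_*<\frac12$ and $\ve\le\vt_*$. On $\{\vt<\vt_*\}$ we have $|\ln_\ve\vt|\ge|\ln2\vt_*|$. By \eqref{B1}, both $\io\vr|\ln_\ve\vt|$ and $\io\vr\vt$ are bounded. We can thus fix $\vt_*$, and reduce $\ve_0(\delta)$, so that the set $A_t=\{\vt_*\le\vt(t)\le1/\vt_*\}$ carries at least half of the mass $M$. Then $|A_t|\ge\alpha$. It remains to apply \eqref{Poi} to $\ln\vt$ with the weight $\mathbf 1_{A_t}$.

(vi) \emph{Estimate of $\mu$.} By \eqref{sig} and the bound on $\sqrt\vt$ in $L^\infty L^8$, the gradient $\nabla\mu$ is bounded in $L^2L^{8/5}$. From \eqref{G1} and \eqref{G3} we get $\frac{\mathrm d}{\mathrm dt}\io\vr c=-\ve\io\nabla\vr\cdot\nabla c$. After a last reduction of $\ve_0(\delta)$, this implies
\begin{equation}\label{mass}
\io\vr(1\mp c)\ge2M_*-C\ve^{1/3}\ge M_* .
\end{equation}
We take $z=\pm1-c$ in \eqref{G4}. Observe that
\[
F_\ve'(c)(\pm1-c)\le F_\ve(\pm1)-F_\ve(c)\le C,\qquad W'(c)(\pm1-c)\le6W(c).
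\]
Moreover, $\vr(1+|\ln\vr|)$ is bounded in $L^\infty L^{3/2}$ and $\vt(1+|\ln\vt|)$ in $L^\infty L^{24/7}$. It follows that $\pm\io\vr(1\mp c)\mu\le C$. Together with \eqref{mass}, this gives
\[
M_*|\langle\mu\rangle|\le C+2\|\vr\|_{3/2}\|\mu-\langle\mu\rangle\|_3\le C\big(1+\|\nabla\mu\|_{8/5}\big),
\]
which completes the proof.
\end{proof}

Testing \eqref{G4} by $c-z$ and using the convexity of $F_\ve$ and $W$, we obtain
\begin{equation}\label{VIn}
\io\nabla c\cdot\nabla(c-z)+\io\vr\vt\big(F_\ve(c)-F_\ve(z)\big)+\frac1n\io\big(W(c)-W(z)\big)\le\io g^\ve(c-z)
\end{equation}
for all $z\in\mathcal K_V\cap V_n$.

\subsection{Approximating solutions}

The following notion describes what remains of the scheme after each passage to the limit. For $\delta=0$, the initial data are those of Theorem \ref{T1}.

\begin{definition}\label{Dapp}
Let $\ve,\delta\ge0$. An \emph{$(\ve,\delta)$-solution} is a quintuple with $\vr\ge0$, $\vt>0$, $|c|\le1$ and $\vu\in L^2W^{1,2}_0$ that satisfies \eqref{B1}--\eqref{B2} and, for test functions as in Theorem \ref{T1},
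\begin{gather}
\iq\Big(\vr\partial_t\varphi+(\vr\vu-\ve\nabla\vr)\cdot\nabla\varphi\Big)+\io\vr_{0,\delta}\varphi(0)=0,\label{W1}\\
\iq\Big(\vr\vu\cdot\partial_t\bphi+\big(\vu\otimes(\vr\vu-\ve\nabla\vr)+p_\delta\bI+\bK-\bS\big):\nabla\bphi\Big)+\io\vr_{0,\delta}\vu_{0,\delta}\cdot\bphi(0)=0,\label{W2}\\
\iq\Big(\vr c(\partial_t\varphi+\vu\cdot\nabla\varphi)+\vj\cdot\nabla\varphi-\ve\nabla\vr\cdot\nabla(c\varphi)\Big)+\io\vr_{0,\delta}c_{0,\delta}\varphi(0)=0,\label{W3}\\
\io\nabla c\cdot\nabla(c-z)+\io\vr\vt\big(F_\ve(c)-F_\ve(z)\big)\le\io g^\ve(c-z)\quad\text{for a.e. }t\text{ and all }z\in\mathcal K,\label{W4}\\
\iq\Big(\Sigma^\ve(\partial_t\varphi+\vu\cdot\nabla\varphi)+\frac{\vq}{\vt}\cdot\nabla\varphi+\sigma\varphi\Big)+\io\Sigma^\ve(0)\varphi(0)\le C\ve^{1/3}\max\varphi\quad\text{if }\varphi\ge0,\label{W5}\\
|E^\ve(t)-E^\ve(0)|\le C\ve^{1/3}\quad\text{for a.e. }t.\label{W6}
\end{gather}
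Here $\Sigma^\ve(0)$ and $E^\ve(0)$ are computed from the data. For $\ve>0$ we also require that
\begin{equation}\label{W7}
\iq\Big(\vr\ln\vr\,(\partial_t\varphi+\vu\cdot\nabla\varphi+\ve\Delta\varphi)-\vr\Div\vu\,\varphi\Big)+\io\vr_{0,\delta}\ln\vr_{0,\delta}\,\varphi(0)\ge0
\end{equation}
for all nonnegative $\varphi\in C^2_c([0,T)\times\overline\Omega)$ with $\nabla\varphi\cdot\vn=0$. For $\ve=0$ we require instead that $(\vr,\vu)$ be a renormalized solution of \eqref{S1}.
\end{definition}

The Galerkin solutions satisfy \eqref{W1} and \eqref{W7}. They also satisfy \eqref{W3} for test functions with values in $V_n$.

\section{Proof of Theorem \ref{T1}}

We pass to the limit three times, in the following order:
\begin{itemize}
\item[(a)] $n\to\infty$ along Galerkin solutions, with $\ve,\delta>0$ fixed;
\item[(b)] $\ve\to0$ along the $(\ve,\delta)$-solutions produced by (a), with $\delta>0$ fixed;
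\item[(c)] $\delta\to0$ along the $(0,\delta)$-solutions produced by (b).
\end{itemize}
The three cases are treated together. We denote the sequence by $(\vr_k,\vu_k,\vt_k,c_k,\mu_k)$ and its parameters by $\ve_k,\delta_k$. The corresponding regularized quantities are $p_k$, $e_k$, $\Sigma_k$, $g_k$, $h_k$, and so on. Constants may now depend on the parameters that are kept fixed.

\begin{lemma}\label{Lconv}
In each of the three cases there is a subsequence such that
\begin{gather}
(\vu_k,\vt_k)\wto(\vu,\vt)\ \text{ in }L^2W^{1,2},\qquad\mu_k\wto\mu\ \text{ in }L^2W^{1,8/5},\label{C1}\\
c_k\to c\ \text{ in }L^2W^{1,2}\text{ and a.e.},\label{C2}\\
\vt_k\to\vt>0\ \text{ a.e.},\label{C3}\\
\vr_k\to\vr\ \text{ a.e.}\label{C4}
\end{gather}
The sequences
\begin{equation}\label{list}
\vr_k\vu_k,\quad\vr_k\vu_k\otimes\vu_k,\quad\vr_kc_k\vu_k,\quad\Sigma_k,\quad\Sigma_k\vu_k,\quad\bS_k,\quad\vj_k,\quad\vq_k/\vt_k,\quad g_k,
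\end{equation}
as well as $p_k$ and $e_k$, converge weakly in $L^1(\Omega_T)$ to the same expressions evaluated at the limit. In case \textup{(a)}, moreover, $\frac1nW(c_n)\to0$ in $L^1(\Omega_T)$.
\end{lemma}

The proof occupies Subsections \ref{ss1}--\ref{ss6}. The convergences \eqref{C1} follow at once from \eqref{B2}.

\subsection{Uniform integrability}\label{ss1}

By \eqref{B1}--\eqref{B2}, $\vt_k$ is bounded in $L^\infty L^4\cap L^3L^9\subset L^{17/3}(\Omega_T)$. The sequences $\vr_k\vu_k$, $\vr_k\ln\vr_k$ and $\vt_k^3$ are bounded in $L^\infty L^r$ for some $r>\frac65$, while $\vu_k$ and $\ln\vt_k$ are bounded in $L^2L^6$. By \eqref{coef},
\[
|\bS_k|+|\vj_k|+|\vq_k|/\vt_k\le C(1+\vt_k)^{3/2}\sqrt{\sigma_k},
\]
and the right-hand side is bounded in $L^2L^{8/7}$. Finally, $W^{1,8/5}(\Omega)\subset L^{24/7}(\Omega)$ and $\frac23+\frac7{24}=\frac{23}{24}$, so that
\begin{equation}\label{hb}
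\|h_k\|_{L^2L^{24/23}}\le C .
\end{equation}
Hence all the sequences in \eqref{list} are bounded in $L^r(\Omega_T)$ for some $r>1$.

\subsection{Fractional regularity of the concentration}\label{ss2}

Consider any $(\ve,\delta)$-solution and a time at which \eqref{W4} holds. Since $F_\ve$ is H\"older continuous, uniformly in $\ve$,
\begin{equation}\label{VIh}
\io\nabla c\cdot\nabla(c-z)\le C\io h|c-z|^{1/2}\le C\|h\|_{24/23}\|c-z\|_{12}^{1/2}\qquad\text{for all }z\in\mathcal K .
\end{equation}
By the maximum principle, $z=e^{s\Delta_N}c$ belongs to $\mathcal K$ for every $s>0$. It satisfies $\|c-z\|_2\le\sqrt s\,\|\nabla c\|_2\le C\sqrt s$ and $|c-z|\le2$. Thus $\|c-z\|_{12}\le Cs^{1/12}$. Writing $c=\sum_i\hat c_i\phi_i$, we obtain
\[
\sum_i\omega_i(1-e^{-s\omega_i})\hat c_i^{\,2}\le C\|h\|_{24/23}\,s^{1/24}.
\]
We multiply by $s^{-26/25}$ and integrate over $(0,1)$. The right-hand side is integrable, and
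\[
\int_0^1(1-e^{-s\omega})s^{-26/25}\,\mathrm ds\ge\alpha\,\omega^{1/25}\qquad\text{for }\omega\ge1 .
\]
Interpolation between $L^2(\Omega)$ and $D(\Delta_N)\subset W^{2,2}(\Omega)$ now gives
\[
\|c\|^2_{W^{26/25,2}(\Omega)}\le C\sum_i(1+\omega_i)^{26/25}\hat c_i^{\,2}\le C\big(1+\|h\|_{24/23}\big).
\]
Recall that $W^{1/25,2}(\Omega)\subset L^{150/73}(\Omega)$. By \eqref{hb}, we conclude that
\begin{equation}\label{Kb}
\|c\|_{L^4W^{26/25,2}}+\|\bK\|_{L^2L^{75/73}}\le C,
\end{equation}
uniformly in $\ve$ and $\delta$.

\subsection{Pressure estimates}\label{ss3}

In case (a), the bound on $\sigma^*$ controls $\vt_k^{-1/2}\nabla\vr_k^{\Gamma/2}$ in $L^2(\Omega_T)$. Therefore $\vr_k^{\Gamma/2}$ is bounded in $L^2W^{1,8/5}\cap L^\infty L^2\subset L^{17/6}(\Omega_T)$. That is, $\vr_k^\Gamma$ is bounded in $L^{17/12}(\Omega_T)$.

In the other two cases we use the Bogovskii operator, as in \cite{FNP}. Set $b_k=(1+\vr_k)^\nu$. In case (b) we take $\nu=1$ and $q=40$. In case (c) we take $\nu\in(0,1)$ so small that $q=\gamma/\nu$ satisfies $q\ge40$ and
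\begin{equation}\label{expo}
\frac1\gamma+\frac13+\frac1q\le1 .
\end{equation}
In case (b), \eqref{expo} holds with $\Gamma$ in place of $\gamma$. The field $\Phi_k=\mathcal B[b_k-\langle b_k\rangle]$ is bounded in $L^\infty W^{1,q}_0$. With $d_k=(b_k-\nu\vr_k(1+\vr_k)^{\nu-1})\Div\vu_k$, it satisfies
\[
\partial_t\Phi_k=-\mathcal B[\Div(b_k\vu_k)]+\mathcal B[d_k-\langle d_k\rangle]+\mathcal B[\Div(\ve_k\nabla\vr_k)] .
\]
By Lemma \ref{Ltools}(i) and the Sobolev embedding, the first two terms are bounded in $L^2L^r$ with $\frac1r=\frac16+\frac1q$. The last one occurs only in case (b) and is bounded in $L^2(\Omega_T)$.

For $\psi\in C_c^\infty(0,T)$, the field $\psi\Phi_k$ is admissible in \eqref{W2} by density, thanks to the integrability of the pressure gained in the preceding limit. We get
\[
\iq\psi\,p_kb_k=\iq\psi\Big(p_k\langle b_k\rangle-\vr_k\vu_k\cdot\partial_t\Phi_k-\big(\vu_k\otimes(\vr_k\vu_k-\ve_k\nabla\vr_k)+\bK_k-\bS_k\big):\nabla\Phi_k\Big)-\iq\psi'\vr_k\vu_k\cdot\Phi_k .
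\]
Let $0\le\psi\le1$ and $\|\psi'\|_{L^1}\le2$. The first and the last terms on the right are bounded by \eqref{B1}. The inertial terms are bounded by \eqref{expo}. The terms with $\ve_k\nabla\vr_k$ are bounded because $\vr_k\vu_k$ and $|\vu_k||\nabla\Phi_k|$ are bounded in $L^2(\Omega_T)$ in case (b). The viscous term is bounded by Subsection \ref{ss1}. The capillary term is bounded by \eqref{Kb}, since $q\ge\frac{75}2$. Letting $\psi\to1$, we find
\begin{equation}\label{pb}
\iq\big(\vr_k^{\gamma+\nu}+\delta_k\vr_k^{\Gamma+\nu}\big)\le C .
\end{equation}
Thus $p_k$ and $e_k$ are equi-integrable in all three cases. In case (c), moreover, $\delta_k\vr_k^\Gamma\to0$ in $L^1(\Omega_T)$.

\subsection{Weak limits of products}\label{ss4}

Let $\vr$ and $c$ be weak limits of $\vr_k$ and $c_k$. We claim that
\begin{equation}\label{time}
\vr_k,\quad\vr_kc_k,\quad\vr_k\vu_k,\quad\Sigma_k,\quad\vr_k\ln\vr_k\qquad\text{are compact in time.}
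\end{equation}
For the first four sequences, apply Lemma \ref{Lprod}(i) to \eqref{W1}--\eqref{W3} and \eqref{W5}. In case (a), use instead the Galerkin equations with test functions in $V$ and in $\bigcup_n\mathbf V_n$. In that case $\frac1n\vt_n^{-3}\to0$ in $L^1(\Omega_T)$. Moreover, $F_\ve'$ is bounded and $\vr_n$ is bounded in $L^\infty L^{40}$, so that
\begin{equation}\label{gL2}
h_n\ \text{ and }\ \vr_n\mu_n-\Psi_c^\ve(\vr_n,\vt_n,c_n)\ \text{ are bounded in }L^2(\Omega_T).
\end{equation}
For $-\vr_k\ln\vr_k$, we use \eqref{W7} in cases (a) and (b). In case (c), the renormalized equation shows that $L_N(\vr_k)$ is compact in time. Since $L_N(\vr_k)\to\vr_k\ln\vr_k$ in $L^1(\Omega_T)$ as $N\to\infty$, uniformly in $k$, the claim follows.

Repeated use of Lemma \ref{Lprod}(ii) now yields, weakly in $L^1(\Omega_T)$,
\begin{equation}\label{prods}
\vr_k\vu_k\wto\vr\vu,\qquad\vr_k\vu_k\otimes\vu_k\wto\vr\vu\otimes\vu,\qquad\vr_kc_k\wto\vr c,\qquad\vr_kc_k^2\wto\vr c^2 .
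\end{equation}

\subsection{Strong convergence of the concentrations and of the temperatures}\label{ss5}

It follows from \eqref{prods} that
\begin{equation}\label{rc}
\iq\vr_k|c_k-c|^2\to0 .
\end{equation}
By \eqref{gh}, $h_k$ is the product of $\sqrt{\vr_k}$ and a sequence bounded in $L^1(\Omega_T)$. Hence $h_k|c_k-c|\to0$ in measure, and then in $L^1(\Omega_T)$ by \eqref{hb} and Vitali's theorem. By the Cauchy--Schwarz inequality, also $h_k|c_k-c|^{1/2}\to0$ in $L^1(\Omega_T)$.

Let $\zeta$ be a simple function of time with values in $\mathcal K_V$. We take $z=\zeta(t)$ in \eqref{VIn} or in \eqref{W4}, and estimate as in \eqref{VIh}. This gives
\[
\limsup_{k\to\infty}\iq\Big(|\nabla c_k|^2+\frac1nW(c_k)\Big)\le\iq\nabla c\cdot\nabla\zeta+C\|c-\zeta\|^{1/2}_{L^{12}(\Omega_T)},
\]
where the term with $W$ is present only in case (a). Now let $\zeta\to c$ in $L^2W^{1,2}$. We conclude that $\nabla c_k\to\nabla c$ in $L^2(\Omega_T)$, and that $\frac1nW(c_n)\to0$ in $L^1(\Omega_T)$ in case (a). Then \eqref{C2} follows from \eqref{Poi} and \eqref{rc}.

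For the temperatures we adapt the argument of \cite[Chapter 3]{FN}. Let $H(\vt)=\vt/(1+\vt)$. For a sequence $f_k$, write $\operatorname{Cov}(f)=\overline{fH(\vt)}-\overline f\;\overline{H(\vt)}$. By \eqref{time} and Lemma \ref{Lprod}(ii),
\[
\operatorname{Cov}(\Sigma)=\operatorname{Cov}(\vr)=\operatorname{Cov}(\vr\ln\vr)=0,\qquad\operatorname{Cov}(\vr\ln_\ve\vt)=\vr\operatorname{Cov}(\ln_\ve\vt).
\]
The factors in $\Sigma_k$ that depend on $c_k$ converge boundedly and almost everywhere. Therefore
\begin{equation}\label{cov}
\frac{4a}3\operatorname{Cov}(\vt^3)+\vr Q(c)\operatorname{Cov}(\ln_\ve\vt)=0 .
\end{equation}
Since $\ln\vt_k$ is bounded in $L^2(\Omega_T)$, the Young measure $\pi_{t,x}$ of $\vt_k$ is concentrated on $(0,\infty)$. For the same reason, $\ln_{\ve_k}\vt_k-\ln\vt_k\to0$ in $L^1(\Omega_T)$ in case (b). Hence, for $f(s)=s^3$ and for $f(s)=\ln_\ve s$ with the limiting value of $\ve$,
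\[
\operatorname{Cov}(f(\vt))=\frac12\iint\big(f(s)-f(s')\big)\big(H(s)-H(s')\big)\,\mathrm d\pi_{t,x}(s)\,\mathrm d\pi_{t,x}(s')\ge0 .
\]
By \eqref{cov}, $\operatorname{Cov}(\vt^3)=0$. Thus $\pi_{t,x}$ is a Dirac mass almost everywhere, which proves \eqref{C3}.

\subsection{Strong convergence of the densities}\label{ss6}

In case (a), $\nabla\vr_k$ is bounded in $L^2(\Omega_T)$. Lemma \ref{Lprod}(ii) gives $\vr_k^2\wto\vr^2$, and \eqref{C4} follows. Cases (b) and (c) are treated in Appendix \ref{App}, where we also show that the limit is a renormalized solution.

We can now finish the proof of Lemma \ref{Lconv}. The term $\vr_k\vu_k\otimes\vu_k$ is covered by \eqref{prods}. Every other sequence in the statement is equi-integrable. It is also affine in $(\vu_k,\mu_k,\nabla\vu_k,\nabla\vt_k,\nabla\mu_k)$, with coefficients that converge almost everywhere. Its limit is therefore identified by \eqref{C1} and Egorov's theorem. \qed

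\subsection{Passage to the limit}

We show that, in each case, the limit is an $(\ve,\delta)$-solution for the limiting values of the parameters.

The entropy production is a nonnegative quadratic form in $(\nabla\vu_k,\nabla\vt_k,\nabla\mu_k)$ whose coefficients converge almost everywhere. By Egorov's theorem and convexity,
\[
\iq\sigma\varphi\le\liminf_k\iq\sigma_k\varphi\qquad\text{for all bounded }\varphi\ge0 .
\]
The bounds \eqref{B1}--\eqref{B2} pass to the limit with the same constants, by lower semicontinuity and Fatou's lemma. Lemma \ref{Lconv} then gives \eqref{W1}, \eqref{W3}, \eqref{W5} and, in case (a), \eqref{W7}. It also gives \eqref{W4} and \eqref{W6}, after multiplication by a nonnegative function of time; for \eqref{W4} we let $z$ run through a countable dense subset of $\mathcal K_V$.

In case (a) these limits are taken in \eqref{G5}, \eqref{B3} and \eqref{VIn}, where the barrier terms vanish. The test functions are first of the form $\sum_i\psi_i(t)z_i(x)$ with $z_i\in V$. General ones are reached by piecewise affine interpolation in time and by the density of $V$ in $W^{1,q}(\Omega)$ for large $q$. This approximation can be chosen to preserve nonnegativity.

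In cases (b) and (c), \eqref{W2} follows in the same way, since $\bK_k\to\bK$ in $L^1(\Omega_T)$. In case (a) we write \eqref{G2} in conservative form by means of \eqref{G1}, and two terms need attention. First,
\[
\io(\vu_n\otimes\nabla\vr_n):\nabla\vw=-\io\vr_n(\nabla\vu_n:\nabla\vw+\vu_n\cdot\Delta\vw),
\]
and this passes to the limit because $\vr_n$ converges strongly. Second, by \eqref{gL2} and \eqref{C2}, the right-hand side of \eqref{G2} converges to $\io(\vr\mu-\Psi_c^\ve)\nabla c\cdot\vw$, weakly in $L^1(0,T)$.

To identify the latter integral, note that by \eqref{W4} the function $c(t)$ minimizes
\[
z\mapsto\io\Big(\frac12|\nabla z|^2+\vr\vt F_\ve(z)-g^\ve z\Big)\qquad\text{over }\mathcal K .
\]
Here $\vr\vt,g^\ve\in L^2(\Omega)$ and $F_\ve\in C^2([-1,1])$. For small $|s|$, the function $z_s=c\circ(\mathrm{id}+s\vw)$ belongs to $\mathcal K$. Moreover, $(z_s-c)/s\to\vw\cdot\nabla c$ in $L^2(\Omega)$ as $s\to0$. We change variables in the Dirichlet integral and differentiate at $s=0$. This gives
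\[
\io\bK:\nabla\vw=\io\big(g^\ve-\vr\vt F_\ve'(c)\big)\vw\cdot\nabla c=\io(\vr\mu-\Psi_c^\ve)\nabla c\cdot\vw .
\]
Hence \eqref{W2} holds in case (a) as well.

After the three limits we have a $(0,0)$-solution. It satisfies items (ii)--(iv), (vi) and (vii) of Theorem \ref{T1}. By \eqref{Kb} and Lemma \ref{Ltools}(iii), it also satisfies (i), except possibly for the strict bound on $c$ and the integrability of $\vr\vt F'(c)$.

\subsection{Identification of the chemical potential}

It remains to prove these two properties and item (v). Fix a time at which \eqref{W4} holds with $\ve=0$, and write $g=g^0$. Recall that $\vt>0$ almost everywhere and that $g=0$ on $\{\vr=0\}$. Let $c_*\in(-1,1)$ be the minimum point of $F$.
\begin{itemize}
\item[(i)] Take $z=c-s(c-c_*)$ with $0<s<1$, and divide \eqref{W4} by $s$. As $s\downarrow0$, the nonnegative quotient $(F(c)-F(z))/s$ increases to $F'(c)(c-c_*)$. This limit equals $+\infty$ where $|c|=1$. By monotone convergence,
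\[
\io\vr\vt F'(c)(c-c_*)\le2\|g\|_1 .
\]
Thus $|c|<1$ a.e. in $\{\vr>0\}$, and $\|\vr\vt F'(c)\|_1\le C\|h\|_1$. The right-hand side belongs to $L^2(0,T)$. In particular,
\begin{equation}\label{gzero}
g=0\quad\text{a.e. in }\{|c|=1\}.
\end{equation}
\item[(ii)] Let $N$ be so large that $1-\frac2N>|c_*|$. Let $\chi_N(c)$ equal $1$ for $|c|\le1-\frac2N$, equal $0$ for $|c|\ge1-\frac1N$, and be affine in between. For small $s>0$, the function $z=c-s(1-\chi_N(c))\operatorname{sgn}c$ belongs to $\mathcal K$ and satisfies $F(z)\le F(c)$. Hence, by \eqref{W4} and \eqref{gzero},
\begin{equation}\label{layer}
\io|\chi_N'(c)||\nabla c|^2\le\io|g|\big(1-\chi_N(c)\big)\to0\qquad\text{as }N\to\infty .
\end{equation}
\item[(iii)] Let $\phi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$. For small $s$, both functions $z=c\pm s\phi\chi_N(c)$ belong to $\mathcal K$. They differ from $c$ only where $c$ is separated from $\pm1$. Letting $s\to0$, we obtain
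\[
\io\chi_N(c)\Big(\nabla c\cdot\nabla\phi+\big(\vr\vt F'(c)-g\big)\phi\Big)=-\io\phi\,\chi_N'(c)|\nabla c|^2 .
\]
By \eqref{layer}, the right-hand side vanishes as $N\to\infty$. The bracket on the left is integrable and equals zero a.e. in $\{|c|=1\}$. Dominated convergence gives item (v).
\end{itemize}
This completes the proof of Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}

We use the relative energy method of \cite{FN12}. The lack of convexity in $c$ is compensated by adding a weak norm of the difference of the concentrations, a device also used in \cite{Las}. In our case this norm consists of finitely many density-weighted moments.

A tilde marks quantities evaluated at the classical solution, and $[f]=f-\tl f$. Constants may depend on both solutions.

\subsection{Distance and relative dissipation}

Let $U=(\vr,\vt,c)$. Fix $r_0>0$ such that the closed $r_0$-neighbourhood of the range of $\tl U$ lies in $(0,\infty)^2\times(-1,1)$. We call $\{|[U]|\le r_0\}$ the essential set and its complement the residual set. Define
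\[
d=|[U]|^2\mathbf 1_{\rm ess}+\big(1+\vr^\gamma+\vt^4+\vr|\ln\vt|\big)\mathbf 1_{\rm res},\qquad\cD=\io\big(\vr|[\vu]|^2+|\nabla[c]|^2+d\big).
\]
Then $\cD\in L^\infty(0,T)$, and consequently
\begin{equation}\label{D1}
\|[c]\|_6+\|[\vt]\|_2+\|[\vr]\|_{3/2}+\|\vr\mathbf 1_{\rm res}\|_{3/2}+\big\|(1+\vr|\ln\vr|+\vt^3)\mathbf 1_{\rm res}\big\|_{6/5}\le C\sqrt{\cD} .
\end{equation}

Let $X=(\nabla\vu,\nabla\vt,\nabla\mu)$. On such triples we consider the symmetric bilinear form
\[
B(X,X')=\bS(X_1):X_1'+\frac\kappa\vt X_2\cdot X_2'+m(X_3+\ell X_2)\cdot(X_3'+\ell X_2'),
\]
with coefficients evaluated at $(\vt,c)$. By \eqref{flux},
\[
B(X,X')=\bS:X_1'-\frac{\vq}{\vt}\cdot X_2'-\vj\cdot X_3',\qquad B(X,X)=\vt\sigma .
\]
We set
\[
Y=X-\frac{\vt}{\tl\vt}\tl X,\qquad Z=Y_3+\ell Y_2,\qquad\cX=\io\frac{B(Y,Y)}\vt,\qquad\beta=1+\|\mu\|_3 .
\]
Note that $\cX\in L^1(0,T)$ and $\beta\in L^2(0,T)$.

\begin{lemma}\label{Ldiss}
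For a.e. $t\in(0,T)$,
\begin{gather}
\io|\Psi_c|\mathbf 1_{\rm res}\le C\cD+C\sqrt{\cD}\,\|[\mu]\|_3,\label{D2}\\
\|Y_1\|_2+\|[\vu]\|_6+\|[\ln\vt]\|_6+\|[\mu]\|_3+\|[\vj]\|_1\le C\big(\sqrt{\cX}+\beta\sqrt{\cD}\big).\label{D3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\chi$ be a nondecreasing Lipschitz function that equals $\pm1$ near $\pm1$. We choose it to vanish at $c_*$ and on the $r_0$-neighbourhood of the range of $\tl c$. Then $F'\chi\ge0$, $|F'|\le F'\chi+C$, and $\chi(c)=0$ on the essential set. Taking $\phi=\chi(c)$ in Theorem \ref{T1}(v), we get
\[
\io\vr\vt F'(c)\chi(c)\le\io|g|\mathbf 1_{\rm res} .
\]
Since $\frac1\gamma+\frac14<1$, we have $h\le\vr|[\mu]|+Cd$ on the residual set. Thus \eqref{D2} follows from \eqref{D1}.

Next, we have
\[
Y_1=\nabla[\vu]-\frac{[\vt]}{\tl\vt}\nabla\tl\vu,\qquad Y_2=\vt\nabla[\ln\vt],\qquad Y_3=\nabla[\mu]-\frac{[\vt]}{\tl\vt}\nabla\tl\mu .
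\]
By \eqref{coef}, $\cX$ controls the squared $L^2$ norms of the symmetric trace-free part of $Y_1$, of $Y_2$, of $Y_2/\vt$ and of $\sqrt{m/\vt}\,Z$. Korn's and H\"older's inequalities give
\[
\|Y_1\|_2+\|\nabla[\vu]\|_2+\|\nabla[\ln\vt]\|_2+\|\nabla[\mu]\|_{8/5}\le C\big(\sqrt{\cX}+\sqrt{\cD}\big).
\]
The same bound holds for $\|[\vj]\|_1$, because $\vj=-mZ-m(\vt/\tl\vt)(\nabla\tl\mu+\ell\nabla\tl\vt)$. Clearly $|\io\vr[\ln\vt]|\le C\sqrt{\cD}$. Finally, taking $\phi=1$ in Theorem \ref{T1}(v) and using \eqref{D2}, we find
\[
\Big|\io\vr[\mu]\Big|=\Big|\io\big([\Psi_c]-[\vr]\tl\mu\big)\Big|\le C\beta\sqrt{\cD} .
\]
Now \eqref{D3} follows from \eqref{Poi}.
\end{proof}

\subsection{The relative energy}

We define
\[
\mathcal E=\io\Big(\frac12\vr|[\vu]|^2+e+\frac12|\nabla c|^2-\tl\vt\Sigma-\tl\Psi_\vr\vr-\tl\mu\vr[c]+\tl p-\frac12|\nabla\tl c|^2\Big),\qquad y_i=\io\vr[c]\frac{\phi_i}{\tl\vr} .
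\]

\begin{lemma}\label{Lcoer}
There are $I\in\mathbb N$ and $\alpha,C_0,r_1>0$ such that $\mathcal E+C_0\sum_{i\le I}y_i^2\ge\alpha\cD$ at almost every time at which $\|[\vr]\|_{6/5}\le r_1$.
\end{lemma}

\begin{proof}
We test equation \eqref{S4} for the classical solution by $[c]$. This yields
\[
\mathcal E=\io\Big(\frac12\vr|[\vu]|^2+\frac12|\nabla[c]|^2+P_1+P_2+P_3\Big),
\]
where
\begin{align*}
P_1&=\vr Q(c)\big([\vt]-\tl\vt[\ln\vt]\big)+\frac a3\big(3\vt^4-4\tl\vt\vt^3+\tl\vt^4\big),\\
P_2&=\Psi(\vr,\tl\vt,\tl c)-\tl\Psi-\tl\Psi_\vr[\vr],\\
P_3&=\Psi(\vr,\tl\vt,c)-\Psi(\vr,\tl\vt,\tl c)-\tl\Psi_c[c]-\tl\mu[\vr][c] .
\end{align*}
The terms $P_1$ and $P_2$ are nonnegative and have nondegenerate zeros at $\vt=\tl\vt$ and $\vr=\tl\vr$, respectively. Their explicit form gives $P_1+P_2+[c]^2\ge\alpha d$.

Since $F$ is bounded and $\tl c$ is separated from $\pm1$, we have $|[F]|\le C|[c]|$ and $|[F]-F'(\tl c)[c]|\le C[c]^2$ for all $c\in[-1,1]$. Hence
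\[
|P_3|\le C[c]^2+C|[c]|\big(|[\vr]|+|[\vr\ln\vr]|\big)\le\tfrac12P_2+C[c]^2 .
\]
In the last step we used $\vr\ln\vr=o(\vr^\gamma)$ for large $\vr$, and Young's inequality for bounded $\vr$. It follows that $\mathcal E\ge\alpha\cD-C\|[c]\|_2^2$.

On the other hand, $|\io[c]\phi_i-y_i|\le C_i\|[\vr]\|_{6/5}\|[c]\|_6$. By Parseval's identity,
\[
\|[c]\|_2^2\le2\sum_{i\le I}y_i^2+\Big(C_I\|[\vr]\|_{6/5}^2+\frac1{\omega_{I+1}}\Big)\cD .
\]
We choose first $I$ large and then $r_1$ small.
\end{proof}

\subsection{The relative energy inequality}

Let $D=\partial_t+\vu\cdot\nabla$ and $\tl D=\partial_t+\tl\vu\cdot\nabla$. In Theorem \ref{T1}, we use the test functions $\frac12|\tl\vu|^2-\tl\Psi_\vr+\tl\mu\tl c$ in (ii), $\tl\vu$ in (iii), $\tl\mu$ in (iv) and $\tl\vt$ in (vi), all cut off at time $\tau$. The field $\tl\vu$ is admissible because it vanishes on $\partial\Omega$ and all the fluxes are integrable. Combining the results with (vii), we obtain
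\begin{equation}\label{REI}
\mathcal E(\tau)\le\int_0^\tau\mathcal J\,\mathrm dt\qquad\text{for a.e. }\tau,
\end{equation}
where
\begin{align*}
\mathcal J=\io\Big(&-\vr[\vu]\cdot D\tl\vu-\Sigma D\tl\vt-\vr D\tl\Psi_\vr-\vr[c]D\tl\mu+\vr\tl\mu D\tl c-(p\bI+\bK):\nabla\tl\vu\\
&+B(X,\tl X)-\tl\vt\sigma+\partial_t\tl p-\nabla\tl c\cdot\nabla\partial_t\tl c\Big).
\end{align*}
For smooth $z$, integration by parts gives
\begin{equation}\label{Kid}
\io\nabla z\cdot\nabla(\tl\vu\cdot\nabla z)=\io\bK(\nabla z):\nabla\tl\vu .
\end{equation}
Together with \eqref{GD} and \eqref{S4}, this implies
\[
\io\big(\partial_t\tl p-\nabla\tl c\cdot\nabla\partial_t\tl c\big)=\io\Big((\tl p\bI+\tl\bK):\nabla\tl\vu+\tl\vr\tl D\tl\Psi_\vr+\tl\Sigma\tl D\tl\vt-\tl\vr\tl\mu\tl D\tl c\Big).
\]
Since $D=\tl D+[\vu]\cdot\nabla$, we have $\mathcal J=\mathcal J_1+\mathcal J_2+\mathcal J_3$ with
\begin{align*}
\mathcal J_1&=-\io[\vu]\cdot\big(\vr D\tl\vu+\Sigma\nabla\tl\vt+\vr\nabla\tl\Psi_\vr+\vr[c]\nabla\tl\mu-\vr\tl\mu\nabla\tl c\big),\\
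\mathcal J_2&=-\io\big([p]\Div\tl\vu+[\Sigma]\tl D\tl\vt+[\vr]\tl D\tl\Psi_\vr+[\bK]:\nabla\tl\vu+\vr[c]\tl D\tl\mu-[\vr]\tl\mu\tl D\tl c\big),\\
\mathcal J_3&=\io\big(B(X,\tl X)-\tl\vt\sigma\big)=-\io\Big(\frac{\tl\vt}{\vt}B(Y,Y)+B(\tl X,Y)\Big).
\end{align*}
We write $\simeq$ for equality up to an error bounded by $C\sqrt{\cD}\,(\sqrt{\cX}+\beta\sqrt{\cD})$.

(i) In $\mathcal J_1$, the terms $\vr|[\vu]|^2$ and $\vr|[c]||[\vu]|$ are admissible errors. By \eqref{D1} and \eqref{D3}, we may also replace $\vr$ and $\Sigma$ by $\tl\vr$ and $\tl\Sigma$. For the logarithmic part of $\Sigma$ we use
\[
\io\vr|[\ln\vt]||[\vu]|\le\|\sqrt\vr\,[\vu]\|_2\|\vr\|_{3/2}^{1/2}\|[\ln\vt]\|_6 .
\]
Then \eqref{GD}, \eqref{S4} and \eqref{S2} give
\[
\mathcal J_1\simeq-\io[\vu]\cdot\big(\tl\vr\tl D\tl\vu+\nabla\tl p+\Delta\tl c\,\nabla\tl c\big)=\io\tl\bS:\nabla[\vu] .
\]

(ii) On the essential set, \eqref{GD} and the symmetry of the Hessian of $\Psi$ give, up to $O(d)$,
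\begin{gather*}
[p]=\tl\vr[\Psi_\vr]+\tl\Sigma[\vt]-\tl\Psi_c[c],\\
[\Psi_\vr]\tl D\tl\vr-[\Sigma]\tl D\tl\vt+[\Psi_c]\tl D\tl c=[\vr]\tl D\tl\Psi_\vr-[\vt]\tl D\tl\Sigma+[c]\tl D\tl\Psi_c .
\end{gather*}
As $\tl D\tl\vr=-\tl\vr\Div\tl\vu$, we deduce that, up to $O(d)$,
\begin{equation}\label{lin}
[p]\Div\tl\vu+[\Sigma]\tl D\tl\vt+[\vr]\tl D\tl\Psi_\vr=[\vt]\big(\tl D\tl\Sigma+\tl\Sigma\Div\tl\vu\big)-[c]\big(\tl D\tl\Psi_c+\tl\Psi_c\Div\tl\vu\big)+[\Psi_c]\tl D\tl c .
\end{equation}
On the residual set, each term in \eqref{lin} is $O(d+|\Psi_c|)$. This error is admissible by Lemma \ref{Ldiss}.

Equation \eqref{S4} shows that $\Delta\tl c\in C^1(\overline{\Omega_T})$. From \eqref{S5}, \eqref{S4} and Theorem \ref{T1}(v) we get
\begin{gather*}
\tl D\tl\Sigma+\tl\Sigma\Div\tl\vu=\tl\sigma-\Div(\tl\vq/\tl\vt),\qquad
\tl D\tl\Psi_c+\tl\Psi_c\Div\tl\vu=\tl\vr\tl D\tl\mu+\partial_t\Delta\tl c+\Div(\tl\vu\Delta\tl c),\\
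\io[\Psi_c]\tl D\tl c=\io\big(\vr[\mu]+[\vr]\tl\mu\big)\tl D\tl c-\io\nabla[c]\cdot\nabla\tl D\tl c .
\end{gather*}
Polarizing \eqref{Kid} and using the Neumann condition for $\tl c$, we also find
\[
\io\Big([c]\big(\partial_t\Delta\tl c+\Div(\tl\vu\Delta\tl c)\big)+\nabla[c]\cdot\nabla\tl D\tl c-[\bK]:\nabla\tl\vu\Big)=-\io\bK(\nabla[c]):\nabla\tl\vu .
\]
This holds first for smooth $[c]$ and then for $[c]\in W^{1,2}(\Omega)$ by density. The integrals of $|\nabla[c]|^2$, $|[\vr][c]|$ and $|[\vr][\mu]|$ are admissible errors. Since $\tl\vr\tl D\tl c=-\Div\tl\vj$, we arrive at
\[
\mathcal J_2\simeq-\io\Big([\vt]\tl\sigma+\frac{\tl\vq}{\tl\vt}\cdot\nabla[\vt]+\tl\vj\cdot\nabla[\mu]\Big).
\]

(iii) By the two previous steps,
\[
\mathcal J_1+\mathcal J_2\simeq\io\big(\tl B(\tl X,X-\tl X)-[\vt]\tl\sigma\big)=\io\tl B(\tl X,Y).
\]
The coefficients are Lipschitz on the essential set and obey \eqref{coef} on the residual set. Therefore
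\[
|(B-\tl B)(\tl X,Y)|\le C\sqrt d\,\Big(|Y_1|+\frac{\sqrt\kappa}{\vt}|Y_2|+\sqrt{\frac m\vt}\,|Z|\Big).
\]
The integral of the right-hand side is again admissible. Adding $\mathcal J_3$, we conclude that
\begin{equation}\label{Jfin}
\mathcal J\le-(\min\tl\vt)\,\cX+C\sqrt{\cD}\,\big(\sqrt{\cX}+\beta\sqrt{\cD}\big).
\end{equation}

\subsection{Conclusion}

Put $\zeta_i=\phi_i/\tl\vr$. By items (ii) and (iv) of Theorem \ref{T1}, $y_i$ is absolutely continuous, $y_i(0)=0$, and
\[
y_i'=\io\Big(\vr[c]D\zeta_i+[\vj]\cdot\nabla\zeta_i-\zeta_i[\vr]\tl D\tl c-\zeta_i\vr[\vu]\cdot\nabla\tl c\Big).
\]
Since $|y_i|\le C\sqrt{\cD}$, Lemma \ref{Ldiss} gives $(y_i^2)'\simeq0$.

The map $t\mapsto\|[\vr](t)\|_{6/5}$ is continuous and vanishes at $t=0$. Let $[0,\tau_*]$ be the largest subinterval of $[0,T]$ on which it does not exceed $r_1$. By Lemma \ref{Lcoer}, \eqref{REI}, \eqref{Jfin} and Young's inequality,
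\[
\cD(\tau)+\int_0^\tau\cX\,\mathrm dt\le C\int_0^\tau\beta\,\cD\,\mathrm dt\qquad\text{for a.e. }\tau\in(0,\tau_*).
\]
Gronwall's lemma gives $\cD=\cX=0$ a.e. in $(0,\tau_*)$. Then $[\vr](\tau_*)=0$, so that $\tau_*=T$. Thus $\vr$, $\vu$, $\vt$ and $c$ coincide with the classical solution, and so does $\mu$ by \eqref{D3}. \qed

\appendix

\section{Compactness of the densities}\label{App}

We prove \eqref{C4} in cases (b) and (c) by the method of Lions \cite{Lio} and Feireisl \cite{Fei,FNP}. The results of Subsections \ref{ss1}--\ref{ss5} are at our disposal. Throughout the appendix $b_k=T_N(\vr_k)$, where $N=\infty$ in case (b) and $N\in\mathbb N$ in case (c). We set
\[
\upsilon=\tfrac43\eta(\vt,c)+\lambda(\vt,c),\qquad\Xi_N=\overline{b\Div\vu}-\overline b\Div\vu .
\]

\subsection{Step 1}

We show the effective viscous flux identity
\begin{equation}\label{EVF}
\lim_{k\to\infty}\iq\varphi\,p_k(b_k-\overline b)=\iq\varphi\,\upsilon\,\Xi_N\qquad\text{for all }\varphi\in C_c^\infty(\Omega_T).
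\end{equation}

We have $\partial_tb_k+\Div(b_k\vu_k-\ve_k\nabla\vr_k)=d_k$, where $d_k=(b_k-\vr_kT_N'(\vr_k))\Div\vu_k$ is bounded in $L^2(\Omega_T)$. Together with \eqref{W2}, this gives
\[
b_k\to\overline b\ \text{ in }C_{\rm weak}([0,T];L^{q_1}(\Omega)),\qquad\vr_k\vu_k\to\vr\vu\ \text{ in }C_{\rm weak}([0,T];L^{q_2}(\Omega)).
\]
In case (b) we take $(q_1,q_2)=(40,\frac{80}{41})$. In case (c) we take $q_2=\frac{2\gamma}{\gamma+1}$ and $q_1\ge40$ large. In both cases $\frac1{q_1}+\frac1{q_2}<\frac56$. By Lemma \ref{Lprod}, $\partial_t\overline b+\Div(\overline b\vu)=\overline d$.

Choose $\xi\in C_c^\infty(\Omega)$ with $\xi=1$ on the support of $\varphi$, and put $\Phi_k=\nabla\Delta^{-1}[\xi(b_k-\overline b)]$. Then $\Phi_k\to0$ uniformly in $\Omega_T$, and $\nabla\Phi_k\to0$ weakly-$*$ in $L^\infty L^{q_1}$. Moreover,
\[
\partial_t\Phi_k=-\mathcal R[\xi(b_k\vu_k-\overline b\vu)]+\mathcal R[\xi\ve_k\nabla\vr_k]+\nabla\Delta^{-1}\Big[\xi(d_k-\overline d)+\nabla\xi\cdot(b_k\vu_k-\overline b\vu-\ve_k\nabla\vr_k)\Big].
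\]
We take $\varphi\Phi_k$ as a test function in \eqref{W2} and examine the resulting terms.
\begin{itemize}
\item The terms in which $\Phi_k$ is not differentiated tend to zero. So do the terms with $\ve_k\nabla\vr_k$, by \eqref{B2} and the bounds used in Subsection \ref{ss3}.
\item The last term of $\partial_t\Phi_k$ tends to zero weakly in $L^2W^{1,2}$. Its product with $\vr_k\vu_k$ tends to zero weakly by Lemma \ref{Lprod}(ii).
\item By \eqref{C2} and \eqref{Kb}, $\bK_k\to\bK$ strongly in $L^{40/39}(\Omega_T)$. Hence $\iq\varphi\,\bK_k:\nabla\Phi_k\to0$.
\item The remaining inertial terms equal
\[
\iq\vu_k\cdot\mathbf Z_k-\iq\varphi\,\vr_k\vu_k\otimes\vu_k:\mathcal R[\xi\overline b]+\iq\varphi\,\vr_k\vu_k\cdot\mathcal R[\xi\overline b\vu],
\]
where $\mathbf Z_k=\mathcal R[\xi b_k]\,\varphi\vr_k\vu_k-\xi b_k\mathcal R[\varphi\vr_k\vu_k]$. Let $\mathbf Z$ be the same expression formed with $\overline b$ and $\vr\vu$. The last two integrals together tend to $-\iq\vu\cdot\mathbf Z$. The sequence $\mathbf Z_k$ is bounded in $L^\infty L^r$ for some $r>\frac65$, and $\mathbf Z_k(t)\wto\mathbf Z(t)$ for every $t$ by Lemma \ref{Ltools}(ii). Thus $\mathbf Z_k$ is compact in time, and the first integral tends to $\iq\vu\cdot\mathbf Z$.
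\end{itemize}
It follows that $\iq\varphi\big(p_k(b_k-\overline b)-\bS_k:\nabla\Phi_k\big)\to0$.

Since $\nabla\Phi_k$ is symmetric,
\[
\bS_k:\nabla\Phi_k=\big(\tfrac43\eta_k+\lambda_k\big)\Div\vu_k\Div\Phi_k+2\eta_k\Div\big((\Phi_k\cdot\nabla)\vu_k-\Phi_k\Div\vu_k\big).
\]
The last divergence equals $\nabla\vu_k:\nabla\Phi_k-\Div\vu_k\Div\Phi_k$. It is bounded in $L^{3/2}(\Omega_T)$ and tends to zero in the sense of distributions. The viscosities $\eta_k$ and $\lambda_k$ converge strongly in $L^4(\Omega_T)$. This proves \eqref{EVF}.

\subsection{Step 2}

We claim that
\begin{equation}\label{osc}
\overline{|b-T_N(\vr)|^{\gamma+1}}\le\upsilon\,\Xi_N\qquad\text{a.e. in }\Omega_T .
\end{equation}
Let $\hat p_k=p_\delta(\vr,\vt_k,c_k)$, where $\delta=0$ in case (c). In that case the artificial pressure in $p_k$ tends to zero in $L^1(\Omega_T)$ and may be omitted from \eqref{EVF}. We write
\[
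p_k(b_k-\overline b)=(p_k-\hat p_k)(b_k-T_N(\vr))+(p_k-\hat p_k)(T_N(\vr)-\overline b)+\hat p_k(b_k-\overline b).
\]
The first term is at least $|b_k-T_N(\vr)|^{\gamma+1}$, because $T_N$ is nondecreasing and $1$-Lipschitz and $R>0$. The second term vanishes in case (b). In case (c) it converges weakly to $(\overline{\vr^\gamma}-\vr^\gamma)(T_N(\vr)-\overline b)$, which is nonnegative by the convexity of $\vr^\gamma$ and the concavity of $T_N$. The third term tends to zero weakly. Indeed, $\hat p_k$ converges strongly in $L^{1+1/\Gamma}(\Omega_T)$ in case (b), by \eqref{pb}, and in $L^1(\Omega_T)$ in case (c). Hence \eqref{osc} follows from \eqref{EVF}. In particular, $\Xi_N\ge0$.

\subsection{Step 3}

We show that $(\vr,\vu)$ is a renormalized solution. In case (b) this is Lemma \ref{Ltools}(iii). In case (c), let $r=\frac45(\gamma+1)$, which exceeds $2$ because $\gamma>\frac32$. Put
\[
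O_N=\limsup_{k\to\infty}\|T_N(\vr_k)-T_N(\vr)\|_{L^r(\Omega_T)} .
\]
By H\"older's inequality, \eqref{osc} and the bound on $\Div\vu_k$ in $L^2(\Omega_T)$,
\[
O_N^{\gamma+1}\le\|\upsilon\|_{L^4(\Omega_T)}\iq\frac{\overline{|b-T_N(\vr)|^{\gamma+1}}}{\upsilon}\le C\iq\Xi_N=C\lim_{k\to\infty}\iq(b_k-\overline b)\Div\vu_k\le CO_N .
\]
Thus $\sup_NO_N<\infty$, and Lemma \ref{Ltools}(iv) applies.

\subsection{Step 4}

We take test functions depending only on time in \eqref{W7} (case (b)) or in the renormalized equation for $L_N(\vr_k)$ (case (c)), and let $k\to\infty$. Then we subtract the renormalized equation for $L_N(\vr)$. The initial densities converge strongly and $\Xi_N\ge0$, so for a.e. $\tau$
\[
\io\Big(\overline{L_N(\vr)}-L_N(\vr)\Big)(\tau)\le\int_0^\tau\!\!\io\big(T_N(\vr)-\overline b\big)\Div\vu .
\]
In case (b) the right-hand side is zero. In case (c), $T_N(\vr)-\overline b$ tends to zero in $L^1(\Omega_T)$ as $N\to\infty$ and is bounded in $L^r(\Omega_T)$ by Step 3. Hence the right-hand side tends to zero. In both cases, convexity gives $\overline{\vr\ln\vr}=\vr\ln\vr$ a.e. in $\Omega_T$. Since $\vr\ln\vr$ is strictly convex, \eqref{C4} holds along a subsequence. \qed

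\end{document}
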